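\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Convexity of Nodes in the Weil-Petersson Completion\\
and Axes of Pseudo-Anosov Mapping Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}

\newenvironment{rmk}{\par\smallskip\noindent{\bf Remark}\ }{\par\smallskip}
\newenvironment{pf}{\par\smallskip\noindent{\bf Proof}\ }{\hfill Q.E.D.\par\smallskip}

\newcommand{\teich}{Teichm\"{u}ller}
\newcommand{\weil}{Weil-Petersson}
\newcommand{\T}{\ensuremath{\mathcal T}}
\newcommand{\Tbar}{\ensuremath{\overline{\mathcal T}}}
\newcommand{\g}{\ensuremath{\gamma}}
\newcommand{\map}{\ensuremath{{\rm Map}(\Sigma)}}
\newcommand{\e}{\ensuremath{\varepsilon}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that a pseudo-Anosov mapping class has a unique
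invariant \weil\ geodesic in \teich\ space, and that geodesics of the
\weil\ completion change strata only at their endpoints. The key point is
that the intersection number of a fixed curve with the set of nodes is a
convex function on the completion. Being integer valued, it is constant on
open geodesic segments. No higher order expansion of the metric is needed.
\end{abstract}

\section{Introduction}

The \teich\ space $\T$ of a surface is negatively curved and geodesically
convex for the \weil\ metric, but it is incomplete. Its completion $\Tbar$ is
a CAT(0) space, stratified by the sets of curves that have been pinched to
nodes. Yamada~\cite{Y} proposed to carry over to this space the classification
of mapping classes by translation distance, which Bers~\cite{Be} had given for
the \teich\ metric. The main result of~\cite{Y}, its Theorem 8, asserts that
{\it every pseudo-Anosov mapping class of a surface, possibly with punctures,
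leaves invariant a \weil\ geodesic in $\T$}. Behind it stands the
non-refraction theorem (Theorem 3 there): {\it an open geodesic segment of
$\Tbar$ lies in a single stratum}. In this paper we prove both statements,
along with the uniqueness of the invariant geodesic. They are
Theorems~\ref{axis} and~\ref{strata} below.

Complete proofs were given by Daskalopoulos and Wentworth~\cite{DW}, who
reported a gap in the original argument, and by Wolpert~\cite{W3}. There are
two difficulties. The first is non-refraction. Both papers obtain it from an
expansion of the metric near the frontier with a third order remainder,
followed by a rescaling argument. The later treatment~\cite{W4} of geodesics
ending at the frontier uses an expansion of the Hessian of length. The second
difficulty is that $\Tbar$ is not locally compact, so that a minimizing
sequence for the displacement need not converge. This is handled in~\cite{DW}
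by lifting a limit path stratum by stratum, and in~\cite{W3} by classifying
limits of geodesics modulo Dehn twists.

Our argument for non-refraction is the following. Fix a curve $\beta$, and let
$F_r(x)$ be the infimum of its hyperbolic length over the $r$-ball about
$x\in\Tbar$. The function $F_r$ is convex, because the length and the distance
are. Moving a distance $r$ opens each node to a length of order $r^2$, hence to
a collar of width about $4\log(1/r)$. So $F_r(x)/(4\log(1/r))$ tends to the
number of times $\beta$ crosses the nodes of $x$. This number is therefore a
convex function of $x$ with integer values, and such a function cannot jump
inside a segment. The second difficulty is removed by an elementary statement
about cocompact actions with discrete orbits, in which strata and Dehn twists
do not appear.

Apart from the classical facts listed in Section 2, everything is proved here,
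and no lemma of~\cite{Y} is used. We have not found the convexity of the
intersection number in the literature, but it has two close precursors.
In~\cite[\S 3]{DW}, the convexity of the length of a transverse curve is
combined with the collar lemma in the case where that length is bounded at both
ends of a segment. In~\cite{W5}, collar widths are subtracted from the length
of a transverse curve, and an expansion of the connection is used, to show that
the distance between horocycles is convex. The origins of the other ingredients
are indicated where they occur.

\section{Background}

Let $\Sigma$ be an oriented surface of finite type, possibly with punctures,
whose \teich\ space $\T$ has positive dimension. Let $\map$ be its mapping
class group and $d$ the \weil\ distance. A {\it curve} is an isotopy class of
essential, non-peripheral simple closed curves, and $\ell_c$ is the hyperbolic
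length of the curve $c$. A {\it multicurve} $C$ is a set, possibly empty, of
disjoint curves. We put $i(\beta,C)=\sum_{c\in C}i(\beta,c)$, where $i$ is the
geometric intersection number. A pseudo-Anosov class has infinite order and
preserves no nonempty multicurve~\cite{FM}. We rely on four standard facts.

\medskip\noindent
{\bf (A) Convexity.} The \weil\ metric has negative sectional
curvature~\cite{Tr,W1}. Any two points of $\T$ are joined by a unique geodesic,
which is minimizing, and each $\ell_c$ is strictly convex along
geodesics~\cite{W2}. Consequently $\T$ is CAT(0), and so is its completion
$\Tbar$ (\cite[II.3.11]{BH}, see~\cite[\S 1.3]{MW}). In particular $\T$ and all
balls are convex in $\Tbar$, and any two constant speed geodesics $x_t,y_t$,
$0\le t\le1$, satisfy
\begin{equation}\label{cat}
d(x_t,y_t)\le(1-t)\,d(x_0,y_0)+t\,d(x_1,y_1).
\end{equation}

\noindent
{\bf (B) The completion.} As a topological space, $\Tbar$ is the augmented
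\teich\ space (\cite{Ma,Ab}, see~\cite[\S 2]{W3}). Thus each $x\in\Tbar$ has a
multicurve $N(x)$ of nodes. The stratum $\T_C=\{N=C\}$ is the product of the
\teich\ spaces of the components of $\Sigma\setminus C$, and
$\T_\emptyset=\T$. Each $\ell_c$ extends continuously to a map
$\Tbar\to[0,\infty]$, which vanishes at $x$ exactly when $c\in N(x)$. For $y$
near $x$ we have $N(y)\subset N(x)$.

A pants decomposition $P$ gives Fenchel-Nielsen coordinates
$(\ell_a,\theta_a)_{a\in P}$ on $\T$, normalized so that the Dehn twist about
$a$ changes $\theta_a$ by $2\pi$. If $P\supset N(x)$, the coordinates with
$a\notin N(x)$ extend continuously to a neighborhood of $x$. The group $\map$
acts isometrically on $\Tbar$ with compact quotient, and $N(hx)=hN(x)$. The
stabilizer of $C$ acts on $\T_C$ through the mapping class group of
$\Sigma\setminus C$, whose action is properly discontinuous. In particular the
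Dehn twists about the curves of $N(x)$ fix $x$.

\medskip\noindent
{\bf (C) Collars}~\cite[Chap.~4]{Bu}{\bf.} The neighborhood of half-width $w_c$
of the geodesic $c$, where $\sinh w_c\,\sinh(\ell_c/2)=1$, is an embedded
annulus. Disjoint curves have disjoint collars. Since
$w_c=\log\coth(\ell_c/4)>\log(1/\ell_c)$, every curve $\beta$ and multicurve
$C$ satisfy
\begin{equation}\label{collar}
\ell_\beta\ \ge\ 2\sum_{c\in C}i(\beta,c)\log(1/\ell_c)\qquad\mbox{on }\T.
\end{equation}

\noindent
{\bf (D) First variation of length.} Tangent vectors to $\T$ are harmonic
Beltrami differentials, with the inner product
$\langle\mu,\nu\rangle={\rm Re}\int\mu\bar\nu\,dA$. A bounded Beltrami
differential $\nu$ represents the tangent vector $\Pi\nu$, its orthogonal
projection to the harmonic ones~\cite{Ah}. Write the annular cover belonging to
a curve $c$ as
\[
A_c=\{\zeta=u+iv:\ |v|<\pi/2\}\,/\,(\zeta\sim\zeta+\ell_c),
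\]
with the hyperbolic metric $|d\zeta|/\cos v$. Lift $\nu$ to $A_c$ and regard it
as a function of $\zeta$. Gardiner's formula~\cite{Ga} reads
\begin{equation}\label{gardiner}
d\ell_c(\Pi\nu)=\frac2\pi\,{\rm Re}\int_{A_c}\nu\;du\,dv .
\end{equation}

\section{Singular Behavior of Length Functions}

The aim of this section is to find the growth rate of the following functions.

\begin{defi}
For a curve $\beta$, a point $x\in\Tbar$ and $r>0$, let
\[
F_r^\beta(x)=\inf\{\ell_\beta(y):\ y\in\T,\ d(x,y)<r\}.
\]
\end{defi}

We need two estimates. Sharper forms of the first are due to Riera~\cite{Ri}
and Wolpert~\cite{W4}, and the second is a standard broken arc estimate
(compare~\cite[Proposition 4.2]{DS}). The crude forms that suffice for us have
short proofs. Put $\rho_c=\sqrt{2\pi\ell_c}$.

\begin{lem}\label{grad}
Let the curves $a$ and $c$ be equal or disjoint. At any point of $\T$ where
$\ell_a,\ell_c\le1$,
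\[
\big|\langle\nabla\rho_a,\nabla\rho_c\rangle-\delta_{ac}\big|
\le\sqrt{\ell_a\ell_c}.
\]
\end{lem}

\begin{pf}
The collar of $c$ is the isometric image of the region $\{|v|<v_c\}$ of $A_c$,
where $\tan v_c=\sinh w_c$. We have
$\pi/2-v_c=\arctan\sinh(\ell_c/2)\le\ell_c/2$. Hence $v_c>\pi/4$, and the rest
of $A_c$ has Euclidean area at most $\ell_c^2$. Let $\nu_c$ be the Beltrami
differential equal to $d\bar\zeta/d\zeta$ on the part $\{|v|<\pi/4\}$ of the
collar, and to zero elsewhere on the surface.

A harmonic $\mu$ lifts to $\overline{\phi(\zeta)}\cos^2v$ with $\phi$
holomorphic and periodic. By Cauchy's theorem,
$I={\rm Re}\int_0^{\ell_c}\phi(u+iv)\,du$ does not depend on $v$. Formula
(\ref{gardiner}) gives $d\ell_c(\mu)=I$, while $dA=\sec^2v\,du\,dv$ gives
$\langle\mu,\nu_c\rangle=\frac\pi2I$. Therefore
$\nabla\ell_c=\frac2\pi\Pi\nu_c$, and by (\ref{gardiner}) again,
\[
\langle\nabla\ell_a,\nabla\ell_c\rangle
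=\frac4{\pi^2}\,{\rm Re}\int_{A_a}\nu_c\;du\,dv .
\]
The region $\{|v|<v_a\}$ contributes $\frac\pi2\ell_a\delta_{ac}$ to the
integral. The rest contributes at most $\ell_a^2$ in absolute value, since
$|\nu_c|\le1$. By symmetry we may assume $\ell_a\le\ell_c$, and then
\[
\Big|\langle\nabla\ell_a,\nabla\ell_c\rangle-\frac2\pi\ell_a\delta_{ac}\Big|
\le\frac4{\pi^2}\ell_a\ell_c .
\]
Multiplying by $\pi/(2\sqrt{\ell_a\ell_c})$ gives the statement.
\end{pf}

\begin{lem}\label{arcs}
Fix a curve $\beta$, a pants decomposition $P$ and a number $B$. On the subset
of $\T$ where $\ell_a\le B$ and $|\theta_a|\le B$ for all $a\in P$,
\[
\ell_\beta\le2\sum_{a\in P}i(\beta,a)\log(1/\ell_a)+O(1).
\]
\end{lem}

\begin{pf}
This is clear if $\beta\in P$. Otherwise $P$ cuts $\beta$, in minimal position,
into essential simple arcs in pairs of pants. Sliding the endpoints along the
boundary, replace each arc by the common perpendicular in its homotopy class.

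Consider a pair of pants with boundary lengths $\ell_1,\ell_2,\ell_3$, a cusp
having length zero, and put $\kappa_j=\cosh(\ell_j/2)$ and
$s_j=\sinh(\ell_j/2)$. By the hexagon and pentagon
formulas~\cite[Chap.~2]{Bu}, the lengths $D_{jk}$ of the perpendiculars from
the $j$-th boundary to the $k$-th are given by
\[
\cosh D_{12}=\frac{\kappa_3+\kappa_1\kappa_2}{s_1s_2},\qquad
\cosh^2\frac{D_{11}}2=
\frac{\kappa_1^2+\kappa_2^2+\kappa_3^2+2\kappa_1\kappa_2\kappa_3-1}{s_1^2}.
\]
The numerators are bounded and $s_j\ge\ell_j/2$. So in both cases
$D_{jk}\le\log(1/\ell_j)+\log(1/\ell_k)+O(1)$. Altogether the perpendiculars
have $2\,i(\beta,a)$ endpoints on $a$, so their total length obeys the stated
bound.

To recover the homotopy class of $\beta$, we join consecutive perpendiculars by
arcs running along the curves $a\in P$. Cut each pair of pants into two
right-angled hexagons. A joining arc is then covered by the twist segment, of
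length $|\theta_a|\ell_a/2\pi$, and by hexagon sides, of length $\ell_a/2$
each. The number of these sides is bounded in terms of $\beta$ and the
topological choices defining the coordinates. Hence the joining arcs have
bounded total length.
\end{pf}

\begin{prop}\label{growth}
For each curve $\beta$ and each $x\in\Tbar$, as $r\to0$,
\[
F_r^\beta(x)=4\,i(\beta,N(x))\log(1/r)+O(1).
\]
\end{prop}

\begin{pf}
Let $C=N(x)$ and $k=|C|$. If $k=0$, then $F_r^\beta(x)\to\ell_\beta(x)$. Assume
$k\ge1$, and extend $C$ to a pants decomposition $P$. By (B) there is an open
ball $U$ about $x$ on which $N\subset C$, on which $\ell_c<1/(2k)$ for
$c\in C$, and on which the coordinates $(\ell_a,\theta_a)$ with
$a\in P\setminus C$ stay in a compact subset of $(0,\infty)\times{\bf R}$. Let
$r$ be less than the radius of $U$, and put $V=\sum_{c\in C}\nabla\rho_c$. By
Lemma~\ref{grad}, on $U\cap\T$ we have
\[
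\|\nabla\rho_c\|\le2,\qquad\|V\|\le2k,\qquad
\langle\nabla\rho_c,V\rangle\ge1/2\qquad(c\in C).
\]

We begin with the lower bound. For $c\in C$, the function $\rho_c$ is
2-Lipschitz on the convex set $U\cap\T$, and it tends to zero at $x$. So every
$y\in\T$ with $d(x,y)<r$ has $\rho_c(y)\le2r$, and hence $\ell_c(y)\le r^2$.
By (\ref{collar}), $\ell_\beta(y)\ge4\,i(\beta,C)\log(1/r)$.

For the upper bound, choose $y_0\in\T$ with $d(x,y_0)<r/2$, and follow the flow
of $V$ from $y_0$ for time $r/(4k)$. The trajectory has length at most $r/2$,
and each $\rho_c$ with $c\in C$ increases along it at rate at least $1/2$. It
does exist for the whole time. Indeed, if it stopped earlier, it would converge
to a point of $U$ at which no curve of $C$ is a node. That point would lie in
$U\cap\T$, where the flow can be continued. The endpoint $y\in\T$ thus
satisfies
\[
d(x,y)<r,\qquad\rho_c(y)\ge r/(8k)\quad(c\in C).
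\]
The Dehn twists about the curves of $C$ are isometries that fix $x$ and
preserve each $\rho_c$. Applying them to $y$, we may also assume
$0\le\theta_c(y)\le2\pi$ for $c\in C$. Now Lemma~\ref{arcs} applies, with $B$
independent of $r$. The terms with $a\in P\setminus C$ are bounded, and
$\log(1/\ell_c(y))\le2\log(1/r)+O(1)$ for $c\in C$. Hence
$\ell_\beta(y)\le4\,i(\beta,C)\log(1/r)+O(1)$.
\end{pf}

\section{Geodesics and the Frontier Set}

\begin{thm}\label{convex}
For every curve $\beta$, the function $x\mapsto i(\beta,N(x))$ is convex along
the geodesics of $\Tbar$.
\end{thm}

\begin{pf}
Let $x_t$, $0\le t\le1$, be a geodesic of $\Tbar$. Take any $y_0,y_1\in\T$ with
$d(x_0,y_0)<r$ and $d(x_1,y_1)<r$. The geodesic $y_t$ joining them lies in
$\T$, and $d(x_t,y_t)<r$ by (\ref{cat}). Since $\ell_\beta$ is convex on $\T$,
\[
F_r^\beta(x_t)\le\ell_\beta(y_t)\le(1-t)\,\ell_\beta(y_0)+t\,\ell_\beta(y_1).
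\]
Taking the infimum over $y_0$ and $y_1$ shows that $F_r^\beta$ is convex.
Divide by $4\log(1/r)$, let $r\to0$, and apply Proposition~\ref{growth}.
\end{pf}

Non-refraction follows at once, in a form that also contains the convexity of
the strata.

\begin{thm}\label{strata}
For $p,q\in\Tbar$, the open geodesic segment from $p$ to $q$ lies in the
stratum $\T_{N(p)\cap N(q)}$.
\end{thm}

\begin{pf}
Let $x_t$, $0\le t\le1$, be the geodesic. A real valued convex function on
$(0,1)$ is continuous. So for every $\beta$ the integer $i(\beta,N(x_t))$ is
constant on $(0,1)$.

These integers determine a multicurve. To see this, let $C,C'$ be multicurves
with $c\in C\setminus C'$. If $c$ crosses $C'$, then $\beta=c$ distinguishes
them. If not, some curve $\beta$ crosses $c$ and misses $C'$, and it
distinguishes them. Thus $N(x_t)$ is one multicurve $C$ for all $0<t<1$.

By the continuity of the lengths, $C\subset N(p)\cap N(q)$. Conversely, let
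$c\in N(p)\cap N(q)$, and approximate $p$ and $q$ by points of $\T$. The convex
function $\ell_c$ tends to zero uniformly on the approximating geodesics, and
these converge to $x_t$ by (\ref{cat}). Hence $\ell_c(x_t)=0$, that is,
$c\in C$.
\end{pf}

\begin{rmk}
The CAT(0) property and a gradient estimate like Lemma~\ref{grad} do not by
themselves exclude refraction. The half plane $\{r\ge0\}$ with the metric
$dr^2+(1+r^{3/2})^2ds^2$ is CAT(0), and $r$ is a convex function with unit
gradient. Yet the geodesic with $\dot r^2=1-(1+r^{3/2})^{-2}$ reaches the
boundary tangentially in finite time, and then runs along it. What prevents
this in $\Tbar$ is the convexity of the lengths of the curves that cross the
nodes.
\end{rmk}

\section{Translation Distances of Mapping Classes}

We first show that the displacement of any mapping class has a minimum on
$\Tbar$. Call an orbit {\it discrete} if one of its points is isolated in it.
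For an isometric action, the distances between distinct points of such an orbit
have a positive lower bound.

\begin{lem}\label{discrete}
Every orbit of $\map$ in $\Tbar$ is discrete.
\end{lem}

\begin{pf}
Suppose $h_nx\to x$. For large $n$ we have $h_nN(x)=N(h_nx)\subset N(x)$, and
the two sets have the same cardinality. So $h_n$ stabilizes $N(x)$, and
$h_nx\to x$ within the stratum $\T_{N(x)}$. By the proper discontinuity in (B),
$h_nx=x$ for large $n$.
\end{pf}

No novelty is claimed for the next proposition. It is of the same kind as
Bridson's theorem on polyhedral isometries~\cite{Br}; compare also the results
and exercises of~\cite[II.6]{BH}. Taking a limit of paths in the compact
quotient is likewise the first step in~\cite{DW} and~\cite{W3}. Here only
finitely many points of the limit path have to be lifted.

\begin{prop}\label{min}
Let a group $G$ act by isometries on a geodesic metric space $X$, with discrete
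orbits and compact quotient. Then for each $\g\in G$ the infimum
$L=\inf_{x\in X}d(x,\g x)$ is attained.
\end{prop}

\begin{pf}
Since the orbits are discrete, $\bar d(Gx,Gy)=\inf_{h\in G}d(x,hy)$ is a metric
on the compact space $X/G$. Choose $x_n$ with $d(x_n,\g x_n)\to L$, and
constant speed geodesics $\sigma_n:[0,1]\to X$ from $x_n$ to $\g x_n$. By the
Arzel\`a-Ascoli theorem, after passing to a subsequence, their projections
converge uniformly to an $L$-Lipschitz loop $\bar\sigma:[0,1]\to X/G$.

For each $t$, choose $\e(t)>0$ so that distinct points of the orbit
$\bar\sigma(t)$ are at least $2\e(t)$ apart. If $z$ belongs to this orbit and
$d(y,z)<\e(t)$, then $z$ is the point of the orbit nearest to $y$. That is,
\begin{equation}\label{nearest}
z\in\bar\sigma(t),\quad d(y,z)<\e(t)\quad\Longrightarrow\quad
d(y,z)=\bar d(Gy,Gz).
\end{equation}
There is a partition $0=t_0<\dots<t_k=1$ with
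\begin{equation}\label{partition}
L\,(t_j-t_{j-1})<\max\{\e(t_{j-1}),\e(t_j)\}\qquad(1\le j\le k).
\end{equation}
Indeed, let $s$ be the supremum of those $t$ for which $[0,t]$ has such a
partition. Since $\e(s)>0$, the interval $[0,s]$ has one, and if $s<1$ it could
be prolonged past $s$.

For $j<k$ choose $z_j^n\in\bar\sigma(t_j)$ with $d(z_j^n,\sigma_n(t_j))\to0$.
Put $z_k^n=\g z_0^n$, which has the same two properties for $j=k$. Then
$d(z_{j-1}^n,z_j^n)\to L\,(t_j-t_{j-1})$. For large $n$, (\ref{partition})
allows us to apply (\ref{nearest}) at $t_{j-1}$ or at $t_j$, and we obtain
\[
d(z_{j-1}^n,z_j^n)=\bar d\big(\bar\sigma(t_{j-1}),\bar\sigma(t_j)\big)
\le L\,(t_j-t_{j-1}).
\]
Summing over $j$ gives $d(z_0^n,\g z_0^n)\le L$.
\end{pf}

For $\g\in\map$ let $L(\g)=\inf_{x\in\T}d(x,\g x)$. Since $\T$ is dense, this
is also the infimum over $\Tbar$. The midpoint argument in the next proof is
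that of~\cite{Be}, which is also used in~\cite{Y}.

\begin{thm}\label{semisimple}
Let $\g\in\map$. The value $L(\g)$ is attained on $\Tbar$. If $L(\g)>0$, each
point where it is attained lies on a geodesic line of $\Tbar$ which $\g$
translates by $L(\g)$.
\end{thm}

\begin{pf}
By (B), Lemma~\ref{discrete} and Proposition~\ref{min}, some $x\in\Tbar$ has
$d(x,\g x)=L(\g)$. Suppose $L(\g)>0$, and let $m$ be the midpoint of the
segment $[x,\g x]$. Then
\[
L(\g)\le d(m,\g m)\le d(m,\g x)+d(\g x,\g m)=L(\g).
\]
So the concatenation of the segments $\g^j[x,\g x]$, $j\in{\bf Z}$, is a local
geodesic. In a CAT(0) space a local geodesic is a
geodesic~\cite[II.1.4]{BH}.
\end{pf}

We can now prove the main theorem.

\begin{thm}\label{axis}
Let $\g\in\map$ be pseudo-Anosov, where $\Sigma$ may have punctures. Then
$L(\g)>0$, and there is a unique complete $\g$-invariant \weil\ geodesic in
$\T$. The class $\g$ translates it by $L(\g)$.
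\end{thm}

\begin{pf}
If $\g$ fixed a point $x\in\Tbar$, it would preserve $N(x)$, so $N(x)$ would be
empty. But the stabilizer of a point of $\T$ is finite. Hence $\g$ has no fixed
point. By Theorem~\ref{semisimple}, $L(\g)>0$ and $\g$ translates a geodesic
line $\sigma$ of $\Tbar$ by $L(\g)$. By Theorem~\ref{strata}, $N$ is constant
along $\sigma$. Its value is a $\g$-invariant multicurve, and so is empty. Thus
$\sigma$ lies in $\T$.

Let $\sigma'$ be another invariant line in $\T$. Having no fixed point, $\g$
acts on it as a translation, by the amount
$\lim d(x,\g^nx)/n=L(\g)$, the limit being independent of $x$. Parametrize both
lines by arc length in the direction of translation. Then
$d(\sigma(t),\sigma'(t))$ is periodic, hence bounded. By the flat strip
theorem~\cite[II.2.13]{BH}, the two lines coincide or bound a flat strip. Such
a strip would lie in the convex set $\T$, contrary to the negativity of the
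curvature.
\end{pf}

The rest of the \weil\ version of Bers' classification (compare~\cite[\S 5]{DW})
comes with little further work.

\begin{cor}
Let $\g\in\map$.
\begin{enumerate}
\item[1)] $L(\g)$ is zero and attained in $\T$ if and only if $\g$ has finite
order.
\item[2)] $L(\g)$ is positive and attained in $\T$ if and only if $\g$ is
pseudo-Anosov.
\item[3)] $L(\g)$ is zero if and only if some positive power of $\g$ is a
product, possibly empty, of powers of Dehn twists about disjoint curves.
\end{enumerate}
\end{cor}

\begin{pf}
1) Stabilizers of points of $\T$ are finite, and by Nielsen's theorem every
element of finite order fixes a point of $\T$~\cite{FM}.

2) One direction is Theorem~\ref{axis}. For the other,
Theorems~\ref{semisimple} and~\ref{strata} give a line in $\T$ translated by
$\g$, so $\g$ has infinite order. If a positive power of $\g$ fixed a curve
$c$, then $\ell_c$ would be both periodic and strictly convex on this line,
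which is impossible. By Thurston's classification~\cite{FM}, $\g$ is
pseudo-Anosov.

3) If $L(\g)=0$, then $\g$ fixes some $x\in\Tbar$ by Theorem~\ref{semisimple}.
The nodal surface $x$ has finitely many isometries. So a power of $\g$ is
trivial on $\Sigma\setminus N(x)$, and is therefore a product of twists about
the curves of $N(x)$. Conversely, a product of twists about the curves of a
multicurve $C$ fixes $\T_C$ pointwise. If a power of $\g$ has this form, then
$\g$ has a bounded orbit and cannot translate a line. So $L(\g)=0$ by
Theorem~\ref{semisimple}.
\end{pf}

\end{document}
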